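\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KM}{\mathsf{M}}
\newcommand{\KU}{\mathsf{U}}
\DeclareMathOperator{\sgn}{sign}

\title[Convergent expansions in the weak coupling limit]{Convergent expansions for weakly coupled eigenvalues of one-dimensional Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

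\begin{document}

\begin{abstract}
We expand the weakly coupled eigenvalues of one-dimensional massive Dirac operators with Coulomb tails to all orders. The matrix potential may be unbounded and non-Hermitian. If $\eps$ is the coupling constant and $L=\log(1/\eps)$, the ground state is a convergent power series in $\eps L$, $1/L$ and $(\log L)/L$, up to a power of $\eps$ fixed by a moment condition. There is no remainder when the potential is analytic at infinity. We obtain similar expansions for each excited state. For short-range potentials, every additional moment gives one more term. The proofs combine Birkhoff's reduction of the singular point at infinity with Cauchy estimates for transfer matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m>0$. This paper concerns the eigenvalues of
\[
H_\eps=D_m-\eps V,\qquad D_m=\begin{pmatrix} m&\partial_x\\-\partial_x&-m\end{pmatrix},
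\]
as $\eps\downarrow0$. Throughout, $V\in L^1_{\rm loc}(\R,\C^{2\times2})$ decays in the sense that
\begin{equation}\label{eq:decay}
\int_x^{x+1}|V(y)|\di y\to0\quad\text{as }|x|\to\infty .
\end{equation}
We take $H_\eps$ on its maximal domain, so that eigenfunctions are locally absolutely continuous $L^2$ solutions of the differential equation. We only discuss the threshold $+m$, since $-\sigma_1H_\eps\sigma_1$ is the operator with potential $-\sigma_1V\sigma_1$, where $\sigma_j$ are the Pauli matrices. We write $L=\log(1/\eps)$.

\medskip

For Schr\"odinger operators with short-range potentials, the weak coupling limit goes back to \cite{Simon,Klaus77,BGS}, and Simon \cite{Simon} showed that the eigenvalue is analytic in $\eps$ if the potential decays exponentially. Complex potentials are treated in \cite{BHSW}. Analyticity is lost for slower decay: logarithms appear for inverse-square tails \cite{BGS,BMP}, and for Coulomb tails they enter the leading term \cite{AHS}; see also \cite{Klaus79}.

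For Dirac operators, Cuenin and Siegl \cite{CS} found the leading term when $V\in L^1\cap L^2$. Amore, Fern\'andez and Jim\'enez \cite{AFJ} carried out formal perturbation theory to fourth order for diagonal short-range potentials, and the exactly solvable shifted Coulomb potential is studied in \cite{SK}. The sharpest general results we know of are the following ones, due to Aldunate, Gonz\'alez-Brantes and Van Den Bosch.

\begin{theorem}[\cite{AGV}, Theorems 1.3 and 1.5]\label{thm:AGV}\leavevmode
\begin{enumerate}
\item Let $V$ be bounded and Hermitian, with $(\Re V_{12})^2\lesssim(1+|x|)^{-1}$ and $|V_{11}-(1+|x|)^{-1}|\lesssim(1+|x|)^{-1-\nu}$ for some $\nu>0$. Then $H_\eps$ has an eigenvalue $m-2m\eps^2L^2+o(\eps^2L^2)$.
\item Let $(1+x^2)V\in L^1$ and $\Re\int V_{11}>0$. Then, for small $\eps$, $H_\eps$ has exactly one eigenvalue with positive real part. It equals an explicit cubic polynomial in $\eps$ up to $\bigO(\eps^4)$. The same holds for $\Re\int V_{11}=0$ under a sign condition on the next coefficient.
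\end{enumerate}
\end{theorem}

Our main result replaces the leading term in (1) by a convergent expansion to all orders, under weaker hypotheses. For a $2\times2$ matrix $M$ we put
\[
M_0=M_{11},\qquad M_1=\tfrac12(M_{12}+M_{21}),\qquad M_2=M_{22}.
\]
For $s>0$, we use the following hypothesis.

\medskip
\noindent$(H_s)$ \emph{There are $x_0\ge1$ and matrix functions $W_\pm$, holomorphic in a neighborhood of $\{|y|\le1/x_0\}$ and vanishing at $0$, such that $V=V^\circ+Q$, where $V^\circ(x)=W_\pm(1/|x|)$ for $\pm x\ge x_0$, $V^\circ(x)=0$ for $|x|<x_0$, and}
\[
(1+|x|)^{s-n}Q_n\in L^1(\R),\qquad n=0,1,2 .
\]
We say that $(H_{\exp})$ holds if moreover $e^{c|x|}Q_n\in L^1(\R)$ for some $c>0$ and $n=0,1,2$.

\medskip

Constant matrices times $(1+|x|)^{-1}$, $(1+x^2)^{-1/2}$ or $\min(1,|x|^{-1})$ satisfy $(H_{\exp})$. A potential with asymptotic expansions in powers of $1/|x|$ at $\pm\infty$ satisfies $(H_s)$ for every $s$. We define $a_\pm$, $a'_\pm$, $b_\pm$ by
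\[
(W_\pm(y))_0=a_\pm y+a'_\pm y^2+\bigO(y^3),\qquad (W_\pm(y))_1=b_\pm y+\bigO(y^2),
\]
and we set
\[
A=a_++a_-,\qquad U=\lim_{R\to\infty}\Big(\int_{-R}^RV_{11}\di x-A\log R\Big).
\]
Every $z\notin[m,\infty)$ with $\Re z\ge0$ can be written uniquely as
\begin{equation}\label{eq:k}
z=m\,\frac{4-\eps^2k^2}{4+\eps^2k^2},\qquad \Re k>0,\quad \eps|k|\le2 .
\end{equation}
For small $\eps k$ this reads $z=m-\frac m2\eps^2k^2+\bigO(\eps^4|k|^4)$. We call $k$ an \emph{eigenparameter} if $z$ is an eigenvalue of $H_\eps$. Finally, $\psi=\Gamma'/\Gamma$ and $\gamma$ is Euler's constant.

\begin{theorem}[Ground state]\label{thm:ground}
Assume $(H_s)$ and $\Re A>0$. There is a function $\Phi$, holomorphic near $0\in\C^3$ and with $\Phi(0)=A$, such that for all small $\eps$ there is an eigenparameter
\begin{equation}\label{eq:ground}
k=L\,\Phi\Big(\eps L,\frac1L,\frac{\log L}{L}\Big)+\bigO(\eps^\sigma)\qquad\text{for every }\sigma<s .
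\end{equation}
Under $(H_{\exp})$, $\Phi$ can be chosen so that the remainder vanishes. The number $k_*=L\,\Phi(0,1/L,(\log L)/L)$ solves
\begin{equation}\label{eq:kstar}
k_*+\sum_\pm a_\pm\Big(\log(2m\eps k_*)+\psi\Big(1-\frac{a_\pm}{k_*}\Big)+2\gamma\Big)=U ,
\end{equation}
and the derivative of $\Phi$ at $0$ in its first variable is
\begin{equation}\label{eq:B}
B=a_-b_+-a_+b_--2m(a_-a'_++a_+a'_-).
\end{equation}
\end{theorem}

By \eqref{eq:k}, the eigenvalue is a convergent series in the same three variables, up to $\bigO(\eps^{2+\sigma})$. For example, if $s>1$, then
\[
z=m-\frac m2\eps^2k_*^2-mAB\,\eps^3L^3+\bigO(\eps^3L^2\log L).
\]
The terms of $B$ containing $b_\pm$ are relativistic corrections. They are not seen by the Schr\"odinger operator with potential $V_{11}$, with which $H_\eps$ is compared in \cite{AGV}.

A Coulomb tail also binds excited states. For $\Re k_0>0$, let $p(k_0)\in\{0,1,2\}$ be the number of signs $\pm$ for which $a_\pm/k_0$ is a positive integer. For $0<\delta<1$, let
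\[
\Sigma_\delta=\{k\in\C:\ |k|\ge\delta,\ \Re k\ge\delta|k|\}.
\]

\begin{theorem}[Excited states]\label{thm:excited}
Assume $(H_s)$ and $A\ne0$.
\begin{enumerate}
\item Let $\Re k_0>0$ and $p=p(k_0)\ge1$. For small $\eps$ there are $p$ eigenparameters of the form
\[
k=\Psi(\eps L^2,1/L)+\bigO(\eps^\sigma)\qquad\text{for every }\sigma<s,
\]
with $\Psi$ holomorphic near $0\in\C^2$. For one of them,
\[
\Psi(\eps L^2,1/L)=k_0-\frac{p\,k_0^2}{AL}+\bigO(L^{-2}).
\]
If $p=2$, the other has $\Psi(\eps L^2,1/L)=k_0+\bigO(\eps L)$. Under $(H_{\exp})$, the functions $\Psi$ can be chosen so that $k=\Psi(\eps L^2,1/L)$ exactly.
\item Fix $\delta$. For small $\eps$, every eigenparameter in $\Sigma_\delta$ is one of those in (1), with $k_0\in\Sigma_\delta$, or, if $\Re A>0$, the one in Theorem~\ref{thm:ground}.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of Theorem~\ref{thm:AGV}(1) imply $(H_s)$ for every $s<\min(\nu,1/2)$, with $W_\pm(y)=\operatorname{diag}(y,0)$. Let $z_0<z_1<\dots$ be the eigenvalues in $[0,m)$, and put $c=U/2-\gamma-\log(4m)$. Iterating \eqref{eq:kstar} gives
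\[
z_0=m-2m\eps^2\Big(L-\log L+c+\frac{\log L-c+\pi^2/12}{L}+\bigO\Big(\frac{\log^2L}{L^2}\Big)\Big)^2 .
\]
As noted in \cite{AGV}, in this Hermitian setting logarithmic corrections to $z_0$ can also be imported from \cite{AHS}. Theorem~\ref{thm:excited} gives, for each $n\ge1$ and $\sigma<\min(\nu,1/2)$,
\[
z_{2n-1}=m-\frac{m\eps^2}{2n^2}\big(1+\bigO(\eps^\sigma)\big),\qquad
z_{2n}=m-\frac{m\eps^2}{2n^2}\Big(1-\frac2{nL}+\bigO(L^{-2})\Big).
\]
We do not claim uniformity in $n$.
\end{remark}

The same method applies to short-range potentials and extends Theorem~\ref{thm:AGV}(2).

\begin{theorem}[Short-range case]\label{thm:short}
Assume $(H_s)$ with $W_\pm=0$. There are numbers $c_j$, $0\le j\le s$, with $c_0=U$ and, if $s\ge1$,
\begin{equation}\label{eq:c1}
c_1=\iint\big(\sgn(x-y)V_1(x)-m|x-y|V_0(x)\big)V_0(y)\di x\di y,
\end{equation}
such that the following holds for fixed $\delta$ and small $\eps$.
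\begin{enumerate}
\item If $\Re U>0$, there is an eigenparameter
\begin{equation}\label{eq:short}
k=\sum_{0\le j\le s}c_j\eps^j+o(\eps^s),
\end{equation}
and there is no other in $\Sigma_\delta$.
\item Let $s\ge1$ and $V\in L^1$, and suppose that some $\Re c_j$ is nonzero. If the first nonzero one is positive, $H_\eps$ has exactly one eigenvalue in $\{\Re z\ge0\}\setminus[m,\infty)$, and \eqref{eq:short} holds. If it is negative, there is no eigenvalue in this set.
\end{enumerate}
\end{theorem}

\begin{remark}
For $s\ge1$ we obtain $z=m-\frac m2U^2\eps^2-mUc_1\eps^3+o(\eps^3)$. When $s=1$, only $V_{11}$ needs a first moment. Under the hypothesis of Theorem~\ref{thm:AGV}(2), the expansion continues through $\eps^4$. The number $c_1$ is the quantity $\langle b,M^{(1)}a\rangle$ in the proof in \cite{AGV}. The statement printed there differs from ours in the sign of the $\eps^3$ term and in the factor in front of $\sgn(x-y)$, apparently by misprints. For diagonal potentials our formula agrees with \cite{AFJ}.
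\end{remark}

In Section~\ref{sec:char} we construct a function whose zeros are the eigenparameters and approximate it by confluent hypergeometric functions. Theorems~\ref{thm:ground} and~\ref{thm:excited} are proved in Section~\ref{sec:long}, and Theorem~\ref{thm:short} in Section~\ref{sec:short}.

Several ingredients are classical. Lemma~\ref{lem:birkhoff} is a version with parameters of Birkhoff's reduction \cite{Birkhoff}; see \cite{Klimes} for related normal forms of families. Replacing the short-range part by a boundary condition for Coulomb waves is the idea of effective range theory \cite{Bethe}. Equations like \eqref{eq:kstar} and the pairing of excited levels are familiar from the nonrelativistic one-dimensional hydrogen atom \cite{Loudon,Gesztesy,BD}. Convergent series in logarithmic variables were used at coupling constant thresholds by Klaus and Simon \cite{KS}.

\section{The Birkhoff reduction and the characteristic function}\label{sec:char}

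We assume $(H_s)$ from now on. Put $t=\eps k/2$, so that
\[
z=m\frac{1-t^2}{1+t^2},\qquad \kappa:=\sqrt{m^2-z^2}=\frac{2mt}{1+t^2}.
\]
For $\Re t>0$ and $|t|\le1$ we have $\Re\kappa\ge m\Re t$. The eigenvalue equation for $\phi=(u,v)^T$ is
\begin{equation}\label{eq:ode}
\phi'=(\Omega+\eps JV)\phi,\qquad
\Omega=\begin{pmatrix}0&-(m+z)\\z-m&0\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Replacing $V_{12}$ and $V_{21}$ by their mean $V_1$ multiplies all solutions by the scalar $\exp(-\frac\eps2\int_0^x(V_{12}-V_{21}))=e^{o(|x|)}$. By the proof of Lemma~\ref{lem:riccati} below, each solution of the new system decays or grows exponentially at each end. The eigenparameters are therefore unchanged, and we assume that $V$, $W_\pm$ and $Q$ are symmetric matrices. The system \eqref{eq:ode} then has trace zero.

The reflection $\phi(x)\mapsto\sigma_3\phi(-x)$ replaces $V(x)$ by $\sigma_3V(-x)\sigma_3$, which changes the sign of $V_1$. We therefore work on $[0,\infty)$, and attach a subscript $+$ or $-$ to the objects built from $V$ or from its reflection when both are needed. In particular,
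\[
U=U_++U_-,\qquad U_\pm=\lim_{R\to\infty}\Big(\int_0^RV_0(\pm x)\di x-a_\pm\log R\Big).
\]
A superscript $\circ$ refers to the potential $V^\circ$. We define
\[
|M|_t=\sum_{n=0}^2|t|^{n-1}|M_n|,\qquad
N_R(V)=\eps\sup_{x\ge R}\int_x^\infty e^{-(y-x)\Re\kappa}|V(y)|_t\di y .
\]

\begin{lemma}\label{lem:riccati}
Let $\eps>0$, $\Re t>0$ and $|t|\le1$. The $L^2(0,\infty)$ solutions of \eqref{eq:ode} form a one-dimensional space. If $N_R(V)\le1/3$, the ratio $w=v/u$ of a nonzero one is finite on $[R,\infty)$ and satisfies $\Re(w/t)>0$ there. The value $w(R)$ is holomorphic in $t$ on open sets where this condition holds. If also $N_R(V^\circ)\le1/3$, then
\begin{equation}\label{eq:wdiff}
|w(R)-w^\circ(R)|\le20\,\eps|t|\int_R^\infty e^{-(y-R)\Re\kappa}|Q(y)|_t\di y .
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\zeta=(w-t)/(w+t)$, the Riccati equation for $w$ is $\zeta'=2\kappa\zeta+\eps F_V(x,\zeta)$, where
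\[
F_V=\frac{V_0}{2t}(1-\zeta)^2+V_1(1-\zeta^2)+\frac{tV_2}2(1+\zeta)^2 .
\]
For $|\zeta|\le1/2$ we have $|F_V|\le\frac54|V|_t$ and $|\partial_\zeta F_V|\le\frac32|V|_t$. If $N_R(V)\le1/3$, the right side of
\[
\zeta(x)=-\eps\int_x^\infty e^{-2\kappa(y-x)}F_V(y,\zeta(y))\di y
\]
is thus a contraction, with constant $1/2$, of the ball of radius $1/2$ in $L^\infty(R,\infty)$. The Picard iterates are holomorphic in $t$, hence so is the fixed point. The bound $|\zeta|\le1/2$ gives $\Re(w/t)>0$.

For fixed $\eps$ and $t$, \eqref{eq:decay} gives $N_R(V)\to0$ as $R\to\infty$. So the construction is always possible for large $R$, and $w(x)\to t$. Integrating $u'/u=-\eps V_1-(m+z+\eps V_2)w$, we find a solution of size $e^{-x\Re\kappa+o(x)}$. Since Wronskians are constant, every independent solution grows exponentially.

Finally, let $D=\sup_{x\ge R}e^{-(x-R)\Re\kappa}|\zeta(x)-\zeta^\circ(x)|$. Subtracting the two integral equations gives
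\[
D\le\tfrac12D+\tfrac54\eps\int_R^\infty e^{-(y-R)\Re\kappa}|Q(y)|_t\di y .
\]
Together with $|w-w^\circ|\le8|t||\zeta-\zeta^\circ|$, this proves \eqref{eq:wdiff}.
\end{proof}

If $\phi_\pm$ are nonzero decaying solutions of the two half-line problems, then $k$ is an eigenparameter if and only if
\begin{equation}\label{eq:match}
\phi_-(0)^T\sigma_1\phi_+(0)=u_-(0)v_+(0)+u_+(0)v_-(0)=0 .
\end{equation}
To treat long and short ranges together, we put $\ell(r)=1$ if $W_+=W_-=0$, and $\ell(r)=\log(2+r)$ otherwise.

\begin{lemma}\label{lem:apriori}
For each $\delta$ there is $C_0$ such that, for small $\eps$, all eigenparameters in $\Sigma_\delta$ satisfy $|k|\le C_0\ell(1/\eps)$. If $V\in L^1$, all eigenparameters are bounded independently of $\eps$.
\end{lemma}

\begin{proof}
If $N_0\le1/3$ on both half-lines, then $\Re((w_+(0)+w_-(0))/t)>0$, and \eqref{eq:match} fails. In $\Sigma_\delta$ we have $\Re\kappa\ge m\delta|t|$. The bound $|V_0|\le|Q_0|+|V_0^\circ|$ and \eqref{eq:decay} then give $N_0\le C\ell(1/|t|)/|k|$, which is at most $C\ell(1/\eps)/|k|$ for $|k|\ge2$. If $V\in L^1$, then $N_0\le C/|k|$ for all $k$ in \eqref{eq:k}.
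\end{proof}

Next we transform $V^\circ$ into an exact Coulomb potential. In Lemmas~\ref{lem:birkhoff} and~\ref{lem:taylor}, $\eps$ and $t$ are independent small complex variables. Let $T(x)$ and $T^\circ(x)$ be the fundamental matrices of \eqref{eq:ode} for $V$ and $V^\circ$ that equal $I$ at $x=0$.

\begin{lemma}\label{lem:birkhoff}
There are matrix functions
\[
\tilde C=\begin{pmatrix}\tilde a&\tilde b\\\tilde b&\tilde d\end{pmatrix}\quad\text{and}\quad P^\circ,
\]
holomorphic near $(\eps,t)=0$ and even in $t$, with the following property. If $T^C$ is the fundamental matrix of
\begin{equation}\label{eq:coulomb}
\phi'=(\Omega+\eps J\tilde C/x)\phi,\qquad x>0,
\end{equation}
with $T^C(1)=e^\Omega$, then
\begin{equation}\label{eq:gauge}
T^\circ(x)(I-\eps JP^\circ)=G_\infty(x)T^C(x),\qquad x\ge x_0,
\end{equation}
where $G_\infty(x)=I+\bigO(1/x)$ uniformly in the parameters. At $\eps=t=0$,
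\begin{equation}\label{eq:values}
\tilde a=a,\qquad\tilde b=b-2ma',\qquad P^\circ_{11}=\lim_{x\to\infty}\Big(\int_0^xV_0^\circ-a\log x\Big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $x_1<x_0<x_2$ such that $W(1/x)$ is holomorphic near $\{|x|\ge x_1\}$. Continue $T^\circ$ analytically from $[x_0,\infty)$ to a multivalued solution $\mathcal T$ on this set. Its monodromy matrix is holomorphic in the parameters, has determinant one, and equals $I$ for $\eps=0$. It can thus be written $e^{2\pi i\eps N}$, with $N$ holomorphic and of trace zero. The function
\[
G(x)=\mathcal T(x)\,x^{-\eps N}e^{-\Omega x}
\]
is single-valued and equals $I$ for $\eps=0$.

Consider the Banach algebra of matrix Laurent series $\sum g_nx^n$ with norm $\sum|g_n|\max(x_1^n,x_2^n)$. Split an element as $g_\infty+g_{\rm in}$, where $g_\infty$ contains the negative powers. The map $g_\infty+g_{\rm in}\mapsto(I+g_\infty)(I+g_{\rm in})$ has the identity as its derivative at $0$. By the holomorphic inverse function theorem, $G=G_\infty G_{\rm in}$, with factors that are holomorphic in the parameters and equal $I$ for $\eps=0$. Here $G_\infty$ is holomorphic and invertible for $|x|>x_1$, with $G_\infty(\infty)=I$, and $G_{\rm in}$ is holomorphic and invertible for $|x|<x_2$. Put
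\[
\tilde{\mathcal T}=G_\infty^{-1}\mathcal T=G_{\rm in}\,e^{\Omega x}x^{\eps N}.
\]
By the first expression, $\tilde{\mathcal T}'\tilde{\mathcal T}^{-1}$ is holomorphic for $|x|>x_1$ and tends to $\Omega$ at infinity. By the second, it is holomorphic for $0<|x|<x_2$, with at most a simple pole at $0$. Liouville's theorem shows that it equals $\Omega+\eps J\tilde C/x$, where $J\tilde C=G_{\rm in}(0)NG_{\rm in}(0)^{-1}$. This matrix has trace zero, so $\tilde C$ is symmetric. It follows that $(T^\circ)^{-1}G_\infty T^C$ is constant on $[x_0,\infty)$. It equals $I$ for $\eps=0$, which gives \eqref{eq:gauge}. Everything depends on $t$ only through $z$, and is therefore even in $t$.

Now let $t=0$, so that $e^{\Omega x}=\left(\begin{smallmatrix}1&-2mx\\0&1\end{smallmatrix}\right)$. Variation of constants and the identity $M^{-1}J=JM^T$, valid when $\det M=1$, give
\[
\tilde C(0,0)=J^{-1}N(0,0)=\frac1{2\pi i}\oint_{|x|=x_0}(e^{\Omega x})^TW(1/x)e^{\Omega x}\di x .
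\]
This yields $\tilde a$ and $\tilde b$. Differentiating the $(2,1)$ entry of \eqref{eq:gauge} at $\eps=0$ gives $\int_0^xV_0^\circ-P^\circ_{11}(0,0)=a\log x+\bigO(1/x)$.
\end{proof}

We solve \eqref{eq:coulomb} in the usual way, with the Kummer and Tricomi functions $\KM$ and $\KU$. Let $\eps>0$ and $t$ be small, with $\Re t>0$. Put
\begin{equation}\label{eq:parameters}
\begin{gathered}
\eta=\frac{\tilde a}k-\frac{\eps t\tilde d}2,\qquad
\beta=\frac{\tilde a}k+\eps\tilde b+\frac{\eps t\tilde d}2,\\
\mu^2=\eps^2(\tilde b^2-\tilde a\tilde d),\qquad\lambda=-\log(2\kappa).
\end{gathered}
\end{equation}
For $j=0,1$, define $S_j$ and $S_j^\sharp$, both even in $\mu$, by
\begin{equation}\label{eq:S}
S_j+\mu S_j^\sharp=\frac{\Gamma(1-2\mu)}{\Gamma(j-\mu-\eta)}\,\KM(j+\mu-\eta,1+2\mu,2\kappa).
\end{equation}
They are holomorphic in $(\mu^2,\eta,\kappa)$ for $|\mu|<1/2$ and all $\eta,\kappa\in\C$. Finally, set
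\begin{equation}\label{eq:fg}
\begin{gathered}
E_j=\lambda\,\frac{\sinh\mu\lambda}{\mu\lambda}\,S_j-\cosh(\mu\lambda)\,S_j^\sharp,\\
f=E_0,\qquad g=\beta e^{-2\kappa}E_1,\qquad
\phi^C=\begin{pmatrix}f+g\\t(f-g)\end{pmatrix}.
\end{gathered}
\end{equation}
If $W=0$, then $\tilde C=P^\circ=0$ and $\phi^C=(1,t)^T$.

\begin{lemma}\label{lem:kummer}
The solution $\phi^\circ(x)=T^\circ(x)(I-\eps JP^\circ)\phi^C$ is nonzero and belongs to $L^2(0,\infty)$.
\end{lemma}

\begin{proof}
Write $u=\mathsf f+\mathsf g$, $v=t(\mathsf f-\mathsf g)$ and $\xi=2\kappa x$. Then \eqref{eq:coulomb} becomes
\[
\xi\partial_\xi\mathsf f=(\eta-\xi/2)\mathsf f+\alpha\mathsf g,\qquad
\xi\partial_\xi\mathsf g=(\xi/2-\eta)\mathsf g-\beta\mathsf f,
\]
where $\alpha=\beta-2\eps\tilde b$ and $\alpha\beta=\eta^2-\mu^2$. The function $\KU_c=\KU(c,1+2\mu,\xi)$ satisfies \cite[Chapter 13]{AS}
\[
\xi\KU_c'=-c\,\KU_c+c(c-2\mu)\KU_{c+1},\qquad
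\xi\KU_{c+1}'=(c-2\mu+\xi)\KU_{c+1}-\KU_c ,
\]
and $\KU_c\sim\xi^{-c}$ as $\xi\to\infty$ with $\Re\xi>0$. Hence
\[
\mathsf f=\xi^\mu e^{-\xi/2}\KU_{\mu-\eta},\qquad\mathsf g=\beta\xi^\mu e^{-\xi/2}\KU_{1+\mu-\eta}
\]
is a nonzero, exponentially decaying solution. The connection formula
\[
\KU_c=\frac{\Gamma(-2\mu)}{\Gamma(c-2\mu)}\KM(c,1+2\mu,\xi)+\frac{\Gamma(2\mu)}{\Gamma(c)}\xi^{-2\mu}\KM(c-2\mu,1-2\mu,\xi)
\]
shows that $\xi^\mu\KU_{j+\mu-\eta}=E_j$ at $\xi=2\kappa=e^{-\lambda}$. The case $\mu=0$ follows by continuity. Since $e^{-\Omega}$ multiplies $\mathsf f$ by $e^\kappa$ and $\mathsf g$ by $e^{-\kappa}$, this solution is $T^C(x)\phi^C$. Now apply \eqref{eq:gauge}.
\end{proof}

It remains to include $Q$. Differentiating $T^{-1}T^\circ$ gives
\begin{equation}\label{eq:K}
T(R)^{-1}T^\circ(R)=I-\eps JK(R),\qquad K(R)=\int_0^RT^TQT^\circ\di x .
\end{equation}
The integral need not converge as $R\to\infty$, but its first Taylor coefficients do. In the rest of this section we take $\sigma=s$ if $W_\pm=0$. Otherwise we take any $\sigma\in(0,s)$ such that $(\sigma,s)$ contains no integer. We write
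\[
\rho=\max(|\eps|,|t|).
\]

\begin{lemma}\label{lem:taylor}
Let $i,j\in\{1,2\}$ and $n_{ij}=i+j-2$. The Taylor polynomial in $(\eps,t)$ of $(T^TQT^\circ)_{ij}$ of total degree at most $\sigma-n_{ij}$ (zero if $\sigma<n_{ij}$) is integrable over $(0,\infty)$. Call its integral $P^Q_{ij}$. Then $P^Q_{11}(0,0)=\int_0^\infty Q_0$ and, for each fixed $Y\ge1$,
\[
K_{ij}(R)-P^Q_{ij}=o(\rho^{\sigma-n_{ij}})\qquad\text{as }\rho\to0,
\]
uniformly for $Y\le\rho R\le2Y$. For such $R$ we also have
\begin{equation}\label{eq:TR}
|T_{ij}(R)|+|T^\circ_{ij}(R)|\le C\ell(1/\rho)^2\rho^{i-j}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, if $r\ge8Y$, $\rho\le4Y/r$ and $0\le x\le r$, then
\begin{equation}\label{eq:transfer}
|T_{ij}(x)|+|T^\circ_{ij}(x)|\le C\ell(r)^2r^{j-i}.
\end{equation}
Put $\Pi(x)=\eps\int_x^rV_0$ and $\vartheta(x)=1+\log\frac{1+r}{1+x}$. Then $r|\Pi|\le C\min(\vartheta,\ell(r))$. With $\tilde v=r(v+\Pi u)$ and $M=m+z+\eps V_2$, the system becomes
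\begin{align*}
u'&=(M\Pi-\eps V_1)u-r^{-1}M\tilde v,\\
\tilde v'&=r(z-m-2\eps V_1\Pi+M\Pi^2)u-(M\Pi-\eps V_1)\tilde v .
\end{align*}
All coefficients are bounded by $Cr^{-1}(1+|V|)\vartheta^2$. The integral of this function over $[0,r]$ is bounded uniformly in $r$, because $V$ is uniformly locally integrable, $\vartheta$ decreases, and $\sum_{0\le n\le r}\vartheta(n)^2\le Cr$. Gronwall's inequality bounds the fundamental matrix in the variables $(u,\tilde v)$. Returning to $(u,rv)$ costs a factor $C\ell(r)$ at each endpoint. The same argument applies to $V^\circ$, which proves \eqref{eq:transfer}. The choice $r=R+8Y$ gives \eqref{eq:TR}.

Now use \eqref{eq:transfer} at each $x\ge0$ with $r=x+8Y$. On the polydisc $\rho\le4Y/r$ we obtain
\[
|(T^TQT^\circ)_{ij}(x)|\le Cr^{n_{ij}-\sigma}q(x),\qquad q(x)=\ell(r)^4\sum_{n=0}^2r^{\sigma-n}|Q_n(x)| ,
\]
and $q\in L^1(0,\infty)$ by $(H_s)$. By Cauchy's estimate, the homogeneous Taylor term of degree $d$ is at most
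\[
Cq(x)\,r^{n_{ij}-\sigma}(\rho r/4Y)^d .
\]
This is integrable for $d\le\sigma-n_{ij}$. Let $d_*$ be the least nonnegative integer larger than $\sigma-n_{ij}$. For $x\le R$ and $\rho\le1/8$ we have $\rho r/4Y\le3/4$, and we sum the terms with $d\ge d_*$. For $x>R$ we have $\rho r\ge1$, and we sum the terms with $d<d_*$. This gives
\[
|K_{ij}(R)-P^Q_{ij}|\le C\rho^{\sigma-n_{ij}}\int_0^\infty q(x)\min\big\{1,(\rho r)^{d_*+n_{ij}-\sigma}\big\}\di x .
\]
The integral tends to zero by dominated convergence. Finally, $(T^TQT^\circ)_{11}=Q_0$ at $\eps=t=0$.
\end{proof}

Note that $P^Q$ depends neither on $Y$ nor on the choice of $\sigma$. We can now state the result on which all three theorems rest.

\begin{proposition}\label{prop:char}
There are matrix functions $P_\pm(\eps,t)$, holomorphic near $0$ and with $(P_\pm)_{11}(0,0)=U_\pm$, with the following property. Define
\begin{equation}\label{eq:hat}
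\begin{pmatrix}\hat u_\pm\\\eps\hat y_\pm\end{pmatrix}=(I-\eps JP_\pm)\phi^C_\pm,\qquad
\hat\Delta=\hat u_-\hat y_++\hat u_+\hat y_- .
\end{equation}
Fix $\delta$ and $C_0$, let $\eps$ be small, and let $\mathcal D$ be a disc in
\begin{equation}\label{eq:region}
\{k\in\Sigma_\delta:\ |k|\le C_0\ell(1/\eps)\}
\end{equation}
on which $|k|$ varies by at most a factor two. Then the eigenparameters in $\mathcal D$ are the zeros of a holomorphic function $\Delta$ such that, uniformly in $\mathcal D$ and $k\in\mathcal D$,
\[
\Delta-\hat\Delta=\bigO(\eps^{\sigma})\quad\text{for every }\sigma<s .
\]
If $W_\pm=0$, then $P_\pm=P^Q_\pm$ and the difference is $o(\eps^s)$. Under $(H_{\exp})$, another choice of $P_\pm$ allows one to take $\Delta=\hat\Delta$.
\end{proposition}

\begin{proof}
On each half-line, define $P$ by $I-\eps JP=(I-\eps JP^Q)(I-\eps JP^\circ)$. The value of $P_{11}(0,0)$ follows from Lemmas~\ref{lem:birkhoff} and~\ref{lem:taylor}.

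\medskip
\noindent\textbf{The far region.} In \eqref{eq:region}, both $|t|$ and $\Re\kappa$ are comparable to $\rho$. For $R\ge Y/\rho$ we therefore have
\[
N_R(V^\circ)\le\frac CY,\qquad N_R(Q)\le C\int_R^\infty|Q_0|+C\sup_{x\ge R}\int_x^{x+1}|Q| .
\]
Fix $Y\ge1$ so large that $C/Y\le1/6$. The second bound tends to zero with $\eps$, so Lemma~\ref{lem:riccati} applies to $V$ and $V^\circ$. Choose one $R$ such that $Y\le\rho R\le2Y$ on all of $\mathcal D$. For $y\ge R$ and $n=0,1,2$,
\[
\rho^ne^{-(y-R)\Re\kappa}\le C\rho^s(1+y)^{s-n},
\]
because $\tau^{n-s}e^{-c\tau}$ is bounded for $\tau\ge1$. Thus \eqref{eq:wdiff} and $(H_s)$ give
\begin{equation}\label{eq:tail}
w(R)-w^\circ(R)=o(\eps\rho^s).
\end{equation}

\medskip
\noindent\textbf{The near region.} Normalize the decaying solution for $V$ by $u(R)=u^\circ(R)$, which is nonzero. It is then holomorphic in $k\in\mathcal D$. By \eqref{eq:K},
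\[
\phi(0)=(I-\eps JK(R))\phi^\circ(0)+u^\circ(R)\big(w(R)-w^\circ(R)\big)\begin{pmatrix}-T_{12}(R)\\T_{11}(R)\end{pmatrix}.
\]
We use the norm $\|\phi\|_\rho=|u|+|v|/\rho$. Since $\eps\le\rho$, the matrices $I-\eps JP^\circ$ and $I-\eps JP$ are uniformly bounded in this norm. By Lemma~\ref{lem:taylor}, $J(K(R)-P^Q)$ has norm $o(\rho^{\sigma-1})$. By \eqref{eq:TR} and \eqref{eq:tail}, the last term above has norm $o(\eps\rho^{s-1})\ell(1/\rho)^4\|\phi^\circ(0)\|_\rho$. Hence
\[
\|\phi(0)-(I-\eps JP)\phi^C\|_\rho=o(\eps\rho^{\sigma-1})\|\phi^C\|_\rho .
\]
In \eqref{eq:region}, $\eta$ and $\beta$ are bounded, $\lambda=\bigO(L)$ and $\mu=\bigO(\eps)$. So $\|\phi^C\|_\rho\le C\ell(1/\eps)$. Put $\Delta=\eps^{-1}\phi_-(0)^T\sigma_1\phi_+(0)$, whose zeros are the eigenparameters by \eqref{eq:match}. Since $|\phi^T\sigma_1\tilde\phi|\le\rho\|\phi\|_\rho\|\tilde\phi\|_\rho$, we get
\[
\Delta-\hat\Delta=o(\rho^\sigma)\,\ell(1/\eps)^2,\qquad\rho\le C\eps\,\ell(1/\eps).
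\]
If $W_\pm=0$, this is $o(\eps^s)$. Otherwise the logarithms can be absorbed, because $\sigma$ is arbitrarily close to $s$.

\medskip
\noindent\textbf{Exponential decay.} Assume $(H_{\exp})$. In the norm $|u|+r|v|$, $r\ge1$, the matrix in \eqref{eq:ode} is bounded by $C(r^{-1}+r|t|^2+r|\eps||V|)$. Taking first $r$ large and then $\rho$ small, we obtain $|T(x)|+|T^\circ(x)|\le Ce^{cx/4}$. Thus $K(\infty)$ is holomorphic near $0$ and $K(\infty)-K(x)=\bigO(e^{-cx/2})$. Use $K(\infty)$ in place of $P^Q$. The solution
\[
T(x)(I-\eps JK(\infty))\phi^\circ(0)=\phi^\circ(x)+\bigO(e^{-cx/4})
\]
is nonzero and square integrable, so we may take $\Delta=\hat\Delta$.
\end{proof}

\section{The long-range case and the proofs of Theorems~\ref{thm:ground} and~\ref{thm:excited}}\label{sec:long}

We first find the main part of $\hat\Delta$. Let $\chi(\eta)=1/\Gamma(1-\eta)$. This function is entire, its zeros are the positive integers, they are simple, and $\chi'(\eta)=\psi(1-\eta)\chi(\eta)$.

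By \emph{freezing} the formulas \eqref{eq:S}, \eqref{eq:fg} and \eqref{eq:hat}, we mean replacing $\lambda$ by $\lambda_0=L-\log(2mk)$ and then setting $\eps,t,\kappa,\mu$ to zero, with $k=2t/\eps$ and $L$ kept fixed. Then $\eta=\beta=a/k$. Using $1/\Gamma(-\mu-\eta)=-(\mu+\eta)\chi(\mu+\eta)$, we find the frozen values
\[
E_1=(\lambda_0-2\gamma)\chi(\eta)-\chi'(\eta),\qquad E_0=\chi(\eta)-\eta E_1 .
\]
The frozen values of $\hat u_\pm$ and $\hat y_\pm$ are therefore
\begin{equation}\label{eq:frozen}
\begin{aligned}
u^0_\pm&=\chi(a_\pm/k),\\
y^0_\pm&=\big(k/2-U_\pm-a_\pm(\lambda_0-2\gamma)\big)\chi(a_\pm/k)+a_\pm\chi'(a_\pm/k),
\end{aligned}
\end{equation}
and that of $\hat\Delta$ is
\begin{equation}\label{eq:Delta0}
\Delta_0=\chi\Big(\frac{a_+}k\Big)\chi\Big(\frac{a_-}k\Big)\Big[k-U+\sum_\pm a_\pm\Big(\log(2m\eps k)+\psi\Big(1-\frac{a_\pm}k\Big)+2\gamma\Big)\Big].
\end{equation}
In \eqref{eq:region}, the quantities $t$, $\kappa$, $\mu\lambda$, $\eta-a/k$, $\beta-a/k$ and $\lambda-\lambda_0$ are $\bigO(\eps L)$. Hence $\hat u-u^0=\bigO(\eps L^2)$ and $\hat y-y^0=\bigO(\eps L^3)$, while $u^0=\bigO(1)$ and $y^0=\bigO(L)$. It follows that
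\begin{equation}\label{eq:rough}
\hat\Delta=\Delta_0+\bigO(\eps L^3)\quad\text{uniformly in \eqref{eq:region}.}
\end{equation}

We pass from zeros of $\hat\Delta$ to zeros of $\Delta$ with the following standard fact.

\begin{lemma}\label{lem:rouche}
Let $F(X,h)$ be holomorphic near $(0,h_0)$, and let $h_0$ be a simple zero of $F(0,\cdot)$. Let $h(X)$ be the holomorphic solution of $F=0$ with $h(0)=h_0$. Fix a sufficiently small disc about $h_0$. If $X$ and $\tau$ are small, a holomorphic function that differs from $F(X,\cdot)$ by at most $\tau$ on the closed disc has exactly one zero there, and this zero is $h(X)+\bigO(\tau)$.
\end{lemma}

\begin{proof}
On the disc, $|F(X,h)|\ge c|h-h(X)|$ for small $X$. Apply Rouch\'e's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ground}]
Put $k=Lh$, with $h$ near $A$, and $X=(\eps L,1/L,(\log L)/L)$. Then
\[
\eps=X_1X_2,\qquad t=\frac{X_1h}2,\qquad X_2\lambda=1-X_3-X_2\log\frac{2mh}{1+t^2},
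\]
and by \eqref{eq:parameters},
\[
\frac\eta{X_2}=\frac{\tilde a}h-\frac{X_1t\tilde d}2,\qquad
\frac\beta{X_2}=\frac{\tilde a}h+X_1\tilde b+\frac{X_1t\tilde d}2,\qquad
\frac{\mu^2}{X_2^2}=X_1^2(\tilde b^2-\tilde a\tilde d).
\]
We now regard $X_1,X_2,X_3,h$ as independent variables. All right sides are holomorphic near $(0,A)$, and hence so is $(\mu\lambda)^2$. By \eqref{eq:S}, for bounded $\kappa$,
\begin{equation}\label{eq:Ssmall}
\begin{gathered}
S_0=-\eta+\bigO(|\eta|^2+|\mu|^2),\qquad S_0^\sharp=-1+\bigO(|\eta|+|\mu|),\\
S_1=e^{2\kappa}+\bigO(|\eta|+|\mu|).
\end{gathered}
\end{equation}
So $S_0$ and $\beta$ are divisible by $X_2$, which cancels the pole of $\lambda$ in \eqref{eq:fg}. Thus $f$ and $g$ are holomorphic near $(0,A)$. The same then holds for $\hat u$, for
\[
X_2\hat y=\tfrac h2(f-g)-X_2\big(P_{11}(f+g)+tP_{12}(f-g)\big),
\]
and for $F(X,h):=X_2\hat\Delta$.

Setting $X_1=0$ amounts to freezing, so
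\begin{equation}\label{eq:F0}
F\big(0,1/L,(\log L)/L,h\big)=\Delta_0(Lh)/L .
\end{equation}
Letting $L\to\infty$ gives $F(0,h)=h-A$. Let $\Phi(X)$ be the solution of $F=0$ with $\Phi(0)=A$. Since $\Re A>0$, the image under $h\mapsto Lh$ of a small disc about $A$ lies in \eqref{eq:region} for suitable $\delta$ and $C_0$. Proposition~\ref{prop:char} and Lemma~\ref{lem:rouche}, applied to $\Delta/L$, give \eqref{eq:ground}, with no remainder under $(H_{\exp})$. Equation \eqref{eq:kstar} follows from \eqref{eq:F0} and \eqref{eq:Delta0}.

To compute $B$, set $X_2=X_3=0$. With $\omega^2=\tilde b^2-\tilde a\tilde d$, \eqref{eq:Ssmall} gives
\begin{equation}\label{eq:leading}
\begin{aligned}
f&=\cosh(\omega X_1)-\Big(\frac{\tilde a}h-\frac{X_1t\tilde d}2\Big)\frac{\sinh\omega X_1}{\omega X_1},\\
g&=\Big(\frac{\tilde a}h+X_1\tilde b+\frac{X_1t\tilde d}2\Big)\frac{\sinh\omega X_1}{\omega X_1},
\end{aligned}
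\end{equation}
and $F=h(f_+f_--g_+g_-)$. Since $\tilde C(0,t)=\tilde C(0,0)+\bigO(X_1^2)$, we obtain
\[
F=h-A-X_1\big(a_-\tilde b_+(0,0)+a_+\tilde b_-(0,0)\big)+\bigO(X_1^2).
\]
By \eqref{eq:values} and the reflection rule, $\tilde b_\pm(0,0)=\pm b_\pm-2ma'_\pm$. This proves \eqref{eq:B}.
\end{proof}

\begin{remark}
For electrostatic Coulomb tails, $W_\pm(y)=yI$, the contour integral in the proof of Lemma~\ref{lem:birkhoff} gives $\tilde C(0,t)=I$ for all small $t$. The equation $f=g$ in \eqref{eq:leading} then reads $t=\tan X_1$. So the pure powers of $\eps L$ in the series for $z$ sum to $m\cos(2\eps L)$. The asymptotics in Theorem~\ref{thm:AGV}(1) are the first two Taylor terms of this function.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:excited}]
\textbf{Existence.} Put $Z=(\eps L^2,1/L)$, so that $\eps=Z_1Z_2^2$. Let $\cH$ denote the functions of $(Z,k)$ that are holomorphic near $(0,k_0)$. We have $Z_2\lambda_0\in\cH$, and
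\[
t,\quad\kappa,\quad\mu^2,\quad(\mu\lambda)^2,\quad\eta-a/k,\quad\beta-a/k,\quad\lambda-\lambda_0
\]
all belong to $\eps\cH$. Freezing therefore changes $f$ and $g$ by elements of $\eps Z_2^{-1}\cH$, and
\begin{equation}\label{eq:Z}
\hat u_\pm-u^0_\pm\in Z_1Z_2\cH,\qquad\hat y_\pm-y^0_\pm\in Z_1Z_2\cH .
\end{equation}
Substitute $k=k_0/(1+\theta Z_2)$, with $\theta$ in a bounded set.

Consider a half-line on which $a=nk_0$ for a positive integer $n$. Then $a/k=n+n\theta Z_2$. By \eqref{eq:frozen} and \eqref{eq:Z}, the pair $(\hat u/Z_2,\hat y)$ is holomorphic in $(Z,\theta)$, and at $Z=0$ it equals
\[
n\chi'(n)\,(\theta,\ k_0-a\theta).
\]
On a half-line where $a/k_0$ is not a positive integer, the pair $(\hat u,Z_2\hat y)$ is holomorphic, and at $Z=0$ it equals $\chi(a/k_0)(1,-a)$, with $\chi(a/k_0)\ne0$. Hence $F(Z,\theta):=Z_2^{1-p}\hat\Delta$ is holomorphic and
\[
F(0,\theta)=c\,\theta^{p-1}(pk_0-A\theta),\qquad c\ne0 .
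\]
Its $p$ zeros are simple. For each of them, Proposition~\ref{prop:char} and Lemma~\ref{lem:rouche}, applied to $L^{p-1}\Delta$, give an eigenparameter of the stated form with $\Psi=k_0/(1+Z_2\theta(Z))$. The zero $pk_0/A$ gives the first expansion. If $p=2$, both $\hat u_\pm$ vanish at $Z_1=\theta=0$. So the other branch has $\theta(0,Z_2)=0$, and $\Psi-k_0=\bigO(Z_1Z_2)=\bigO(\eps L)$.

\medskip
\noindent\textbf{Completeness.} Suppose that (2) fails for eigenparameters $k_j\in\Sigma_\delta$ along a sequence $\eps_j\to0$. By Lemma~\ref{lem:apriori}, $|k_j|\le C_0\ell(1/\eps_j)$. We use Proposition~\ref{prop:char} with $\delta/2$ and $2C_0$, and pass to a subsequence along which $k_j$ converges or tends to infinity.

If $k_j\to\infty$, then $\chi(a_\pm/k_j)\to1$, and $\Delta_0(k_j)\to0$ by \eqref{eq:rough}. So \eqref{eq:Delta0} gives $k_j=AL+\bigO(\log L)$. It follows that $\Re A\ge\delta|A|>0$. By the uniqueness in Lemma~\ref{lem:rouche}, $k_j$ is the eigenparameter of Theorem~\ref{thm:ground} for large $j$.

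If $k_j\to k_0\in\Sigma_\delta$, then $\Delta/L\to-A\chi(a_+/k)\chi(a_-/k)$ uniformly on a small disc about $k_0$. The limit vanishes to order exactly $p(k_0)$ at $k_0$. By Hurwitz's theorem, a small disc contains at most $p(k_0)$ eigenparameters for large $j$. Part (1) provides that many distinct ones, so $k_j$ is among them. Both cases contradict the choice of $k_j$.
\end{proof}

\begin{remark}
If $A=0$, as for odd Coulomb tails or inverse-square tails, then $\Delta_0$ does not depend on $\eps$, and \eqref{eq:Z} gives $\hat\Delta-\Delta_0\in Z_1\cH$. By Lemma~\ref{lem:rouche}, each simple zero $k_0$ of $\Delta_0$ with $\Re k_0>0$ produces an eigenparameter $\Psi(\eps L^2,1/L)+\bigO(\eps^\sigma)$, where $\Psi$ is holomorphic and $\Psi(0,\cdot)=k_0$.
\end{remark}

\section{Short-range expansions and the proof of Theorem~\ref{thm:short}}\label{sec:short}

In this section $W_\pm=0$. Thus $Q=V$, $\phi^C_\pm=(1,t)^T$ and $P_\pm=P^Q_\pm$. The function $\hat\Delta$ is a polynomial in $(\eps,k)$ and equals $k-U$ at $\eps=0$. Let $\hat k(\eps)=\sum c_j\eps^j$ be its holomorphic root with $\hat k(0)=U$. On any fixed bounded set of $k$,
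\begin{equation}\label{eq:lower}
|\hat\Delta|\ge\tfrac12|k-\hat k(\eps)|\quad\text{for small }\eps .
\end{equation}
For part (2) we need Proposition~\ref{prop:char} up to the imaginary axis.

\begin{lemma}\label{lem:axis}
If $s\ge1$ and $V\in L^1$, Proposition~\ref{prop:char} holds, with error $o(\eps^s)$, when \eqref{eq:region} is replaced by $\{\Re k>0,\ |k|\le C_0\}$.
\end{lemma}

\begin{proof}
The set $\Sigma_\delta$ was needed only to show that $w(R)$ is finite, is holomorphic, and satisfies \eqref{eq:tail}, where now $w^\circ=t$. We prove this directly, with $Y=1$. If $\tilde\phi$ solves
\[
\tilde\phi(x)=\begin{pmatrix}1\\t\end{pmatrix}-\eps\int_x^\infty e^{-(\kappa+\Omega)(y-x)}JV(y)\tilde\phi(y)\di y,\qquad x\ge R,
\]
then $e^{-\kappa x}\tilde\phi$ solves \eqref{eq:ode}. We have
\[
e^{-(\kappa+\Omega)\xi}=\frac{1+e^{-2\kappa\xi}}2I+\frac{1-e^{-2\kappa\xi}}2\begin{pmatrix}0&1/t\\t&0\end{pmatrix}.
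\]
Put $\varrho(y)=|t|+1/y$. For $0\le\xi\le y$, the diagonal entries of this matrix are bounded by $1$, the upper right entry by $C/\varrho(y)$, and the lower left entry by $\varrho(y)$. Moreover, $\varrho$ decreases and $\varrho\le2\rho$ on $[R,\infty)$. In the norm $\sup_{x\ge R}(|\tilde\phi_1(x)|+|\tilde\phi_2(x)|/\varrho(x))$, the integral operator is therefore bounded by
\[
C\eps\int_R^\infty\big(y|V_0|+|V_1|+\rho|V_2|\big)\di y=o(\eps\rho^{s-1}).
\]
For the term with $V_2$ we used $(H_s)$ if $s\ge2$, and $V_2\in L^1$ if $s<2$. The Neumann series converges and is holomorphic in $k$. It gives $\tilde\phi_1(R)=1+o(\eps\rho^{s-1})$ and $\tilde\phi_2(R)=t+o(\eps\rho^s)$, which implies \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By Lemma~\ref{lem:apriori}, the eigenparameters under consideration are bounded. By \eqref{eq:lower} and Proposition~\ref{prop:char} in case (1), or Lemma~\ref{lem:axis} in case (2), each of them satisfies $k=\hat k(\eps)+o(\eps^s)$.

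If the first nonzero $\Re c_j$ with $j\le s$ is negative, then $\Re\hat k\le-c\eps^s$ for some $c>0$. This is incompatible with $\Re k>0$. If it is positive, then $\Re\hat k\ge c\eps^s$. In this case Rouch\'e's theorem on the disc $|k-\hat k|\le c\eps^s/4$ gives exactly one eigenparameter. This proves (1) and (2).

It remains to compute $c_1$ when $s\ge1$. The matrices $T$ and $T^\circ$ are even in $t$. At $t=0$, the first column of $T^\circ$ is $(1,0)^T$, and to first order in $\eps$ that of $T$ is
\[
\Big(1-\eps\int_0^x\big(V_1(y)+2m(x-y)V_0(y)\big)\di y,\quad\eps\int_0^xV_0(y)\di y\Big)^T .
\]
Hence $(P_\pm)_{11}=U_\pm+\eps q_\pm+\bigO(\eps^2)$ for bounded $k$, and both off-diagonal entries of $P_\pm(0,0)$ equal $\pi_\pm$, where
\begin{align*}
q_+&=\iint_{0<y<x}\big(V_1(x)V_0(y)-V_0(x)V_1(y)-2m(x-y)V_0(x)V_0(y)\big)\di x\di y,\\
\pi_+&=\int_0^\infty(V_1-2mxV_0)\di x ,
\end{align*}
and $q_-$, $\pi_-$ are obtained by reflection. Inserting this in \eqref{eq:hat} gives
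\[
\hat\Delta=k-U-\eps\,(q_++q_-+\pi_+U_-+\pi_-U_+)+\bigO(\eps^2).
\]
The sum $q_++q_-$ is the part of the integral \eqref{eq:c1} over $xy>0$. The sum $\pi_+U_-+\pi_-U_+$ is the part over $xy<0$, where $|x-y|=|x|+|y|$. This proves \eqref{eq:c1}.
\end{proof}

\end{document}
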